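\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Gm}{\mathbb G_m}
\newcommand{\Qbar}{{\overline{\mathbb Q}}}
\newcommand{\cY}{\mathcal Y}
\newcommand{\cP}{\mathcal P}
\newcommand{\cH}{\mathcal H}
\newcommand{\rH}{\mathrm H}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Sel}{Sel}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmAp}{Theorem A$'$}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\newtheorem*{thmD}{Theorem D}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

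\title{On the non-abelian Stoll Conjecture in arbitrary Mordell--Weil rank}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Generalising a conjecture of Stoll, Betts has conjectured that a Chabauty--Kim locus cut out by at least two independent functions lies in a finite $\Q$-scheme independent of~$p$. He proved this for quadratic Chabauty in rank~$0$. We prove the conjecture for an abelian variety~$A$ of any Mordell--Weil rank~$r$ and every quotient of the fundamental group realised by the Poincar\'e torsor over $A^m\times(A^\vee)^n$, where $m\geq8r+2$ and $n\geq4r$. The main difficulty in positive rank is to show that the points of the locus are algebraic. We do this by applying Gelfond's method to a semiabelian variety which varies with the point.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Stoll's Conjecture}

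Let $Y/\Q$ be a smooth hyperbolic curve, let $X$ be its smooth compactification, and let $J$ be the Jacobian of~$X$. Fix a regular model $\cY/\Z$ and a rational base point~$b$, which may be tangential. Given a prime~$p$ of good reduction for $(\cY,b)$ and a finite-dimensional Galois-equivariant quotient~$U^p$ of $\pi_1^{\Q_p}(Y_\Qbar;b)$, non-abelian Chabauty \cite{Kim,BDCKW} produces a set
\[
\cY(\Z)\subseteq\cY(\Z_p)_{U^p}\subseteq\cY(\Z_p).
\]
The number of independent equations defining it is the codimension~$c(U^p)$ of the image of the global Selmer scheme in the local one. Betts has proposed the following description of these sets when they are overdetermined.

\begin{conjecture}[{\cite[Conjecture~1.2]{Bet}}]\label{conj}
Suppose that the quotients~$U^p$ are of motivic origin and that $c(U^p)\geq2$. Then one finite $\Q$-subscheme $Z\subset Y$ satisfies $\cY(\Z_p)_{U^p}\subseteq Z(\Q_p)$ for a set of primes~$p$ of density~$1$.
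\end{conjecture}

When $Y$ is projective of genus~$g$, $U^p=U^p_1$ is the abelianisation and $\rk J(\Q)\leq g-2$, this is a form of a conjecture of Stoll \cite[Conjecture~9.5]{Sto}.

The conjecture makes two assertions: that the points of the locus are algebraic, and that only finitely many algebraic points occur as~$p$ varies. The cases treated in the literature known to us come from abelian varieties of rank~$0$. There the points of the locus map to torsion points, which settles the first assertion; see \cite{Bia} for once-punctured elliptic curves. The second assertion is then of Manin--Mumford type. Betts proves it in rank~$0$ for the quadratic Chabauty quotient~$U^p_{\mathrm T}$, which is maximal among the quotients that are extensions of $V_pJ$ by a power of~$\Q_p(1)$ \cite[Theorem~A]{Bet}.

In positive rank, the coefficients of the equations involve $p$-adic logarithms and $p$-adic heights of Mordell--Weil generators. Algebraicity of the solutions is then a problem in transcendence theory. We solve this problem, in any rank, for curves with sufficiently many maps to one abelian variety. Throughout, $A/\Q$ is a non-zero abelian variety, $r$ is the rank of~$A(\Q)$, and $\cP$ is the Poincar\'e $\Gm$-torsor on $A\times A^\vee$.

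\begin{thmA}
Let $\pi_1,\dots,\pi_N\colon Y\to A$ be morphisms which induce a surjection $J\to A^N$. Choose a polarisation $\lambda\colon A\to A^\vee$, and let~$e$ be the rank of the subgroup of $\Pic(Y)$ generated by the classes $(\pi_i,\lambda\pi_j)^*\cP$. If
\[
N\geq4r(e+3)+2,
\]
then there is a finite $\Q$-subscheme $Z\subset Y$ such that
\[
\cY(\Z_p)_{U^p_{\mathrm T}}\subseteq Z(\Q_p)
\]
for every prime~$p$ of good reduction for $(\cY,b)$.
\end{thmA}

The same containment follows for all larger quotients, in particular in every depth at least~$2$. No inequality between $r$ and $\dim A$ is required. For example, let $y^2=F(x)$ be an elliptic curve of any rank~$r$. The theorem applies to the affine curve
\[
y_i^2=F(t+i)\qquad(1\leq i\leq N)
\]
once $N\geq12r+2$, provided the right-hand sides are pairwise coprime. We discuss these curves in \S\ref{s:examples}.

\subsection{Geometry and transcendence}

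Following \cite{Bet}, a morphism $f\colon Y\to P$ which is surjective on pro-unipotent fundamental groups is said to \emph{realise} the corresponding quotient~$U^p$. We take for~$P$ the $\Gm^{mn}$-torsor
\[
P_{m,n}\to A^m\times(A^\vee)^n
\]
obtained as the fibre product of the $mn$ pullbacks of~$\cP$. We deduce Theorem~A from the following statement.

\begin{thmAp}
Let~$U^p$ be the quotient realised by a morphism $f\colon Y\to P_{m,n}$. Suppose that
\[
m\geq8r+2\qquad\text{and}\qquad\dim A+\max(n-1,0)\geq4r.
\]
Then $c(U^p)\geq2$, and there is a finite $\Q$-subscheme $Z\subset Y$ with $\cY(\Z_p)_{U^p}\subseteq Z(\Q_p)$ for every prime~$p$ of good reduction. Thus Conjecture~\ref{conj} holds for~$U^p$.
\end{thmAp}

The second inequality always holds if $n\geq4r$. One may also take $n=0$ if $\dim A\geq4r$, and then $U^p$ is abelian.

To explain the proof, regard a point of $P_{m,n}$ as a tuple $(\beta;z_1,\dots,z_m)$. Here $\beta\in(A^\vee)^n$ classifies an extension~$G_\beta$ of~$A$ by~$\Gm^n$, and the~$z_i$ are points of~$G_\beta$. The first step extracts a linear condition from the equations of quadratic Chabauty. We write semiabelian varieties additively. For a subspace~$W$ of a $p$-adic Lie algebra, $\exp(W)$ denotes the image of a sufficiently small open lattice in~$W$.

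\begin{thmB}
Let $U^p$ be realised by $f\colon Y\to P_{m,n}$, where $m\geq1$. Let $x\in\cY(\Z_p)_{U^p}$ and write $f(x)=(\beta;z_1,\dots,z_m)$. Then there are an integer $M\geq1$, elements $c_i\in\Gm^n(\Q)$, and a $\Q_p$-subspace $W\subseteq\Lie G_\beta$ of dimension at most~$r$, such that $Mz_i-c_i\in\exp(W)$ for all~$i$.
\end{thmB}

The bound on $\dim W$ is independent of $m$ and~$n$. By increasing~$n$ we make~$W$ small compared with~$G_\beta$, even if $r\geq\dim A$, and by increasing~$m$ we put many points on~$\exp(W)$. Since~$Y$ is a curve, the group~$G_\beta$ and these points are defined over a field of transcendence degree at most~$1$. The second step shows that such a configuration must be degenerate.

\begin{thmC}
Let $E/\Q_p$ be a finite extension, and let $k\subset E$ be a finitely generated field of transcendence degree $t\leq1$. Let $G/k$ be a semiabelian variety of dimension~$d$, and let $W\subset\Lie G_E$ be a subspace of dimension~$w$ with $(t+1)w<d$. For every finitely generated subgroup $\Gamma\subseteq G(k)\cap\exp(W)$, there is a connected algebraic subgroup $G'\subsetneq G_{\bar k}$ such that
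\[
\rk\bigl(\Gamma/\Gamma\cap G'\bigr)\leq\frac{2(t+1)w}{d-(t+1)w}\,\dim(G/G').
\]
\end{thmC}

Together, these results place the image of~$x$ in an algebraic subgroup of $A^m\times(A^\vee)^n$ of codimension at least~$2$. A theorem of Habegger and Pila then supplies~$Z$.

\begin{remark}
The interpretation of quadratic Chabauty by mixed extensions and by the Poincar\'e biextension is due to Balakrishnan--Dogra \cite{BD1} and Edixhoven--Lido \cite{EL}, respectively. Exploiting many maps to one abelian variety is the idea of Dem'janenko and Manin, and it is used in \cite{BD2} to prove finiteness of Chabauty--Kim loci. Bertrand \cite{Ber} applied transcendence theory to $p$-adic heights.

Theorem~C is proved by the classical method of Gelfond and Schneider. For $t=0$ it is essentially a theorem of Waldschmidt \cite{Wal2}, and complex results of the same type for $t=1$ appear in \cite{MW,Tub,Wal1}. We include a proof because we need a $p$-adic version in which the group itself is defined over a transcendental field. A proof of the $p$-adic Schanuel Conjecture for the ordinary exponential has recently been announced by OpenAI (see \cite[\S1]{Ble}); we do not use it.
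\end{remark}

We do not prove Conjecture~\ref{conj} in general. The hypothesis of Theorem~A is restrictive, and for a curve with simple Jacobian we cannot exclude transcendental points. We can, however, control the algebraic points throughout the range of Stoll's original conjecture.

\begin{thmD}
Let $Y=X$ be projective of genus~$g$, take $A=J$, and suppose that $r\leq g-2$.
\begin{enumerate}
\item The number of algebraic points in $X(\Q_p)_{U^p_1}$ is bounded independently of~$p$.
\item Suppose also that $\mathrm{End}(J_\Qbar)=\Z$, that $g>2r^2+r$, and that $X_\Qbar$ has gonality greater than $r+1$. Then there is a finite $\Q$-subscheme $Z\subset X$ such that each $X(\Q_p)_{U^p_1}$ has at most~$r$ algebraic points outside~$Z$.
\end{enumerate}
\end{thmD}

Theorem~D relies on the recent preprint \cite{OAI} on the Zilber--Pink Conjecture. The other theorems are independent of it.

\subsection*{Structure of the paper}
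In \S\ref{s:poincare} we describe the fundamental group of $P_{m,n}$ and define the rank of a Galois cohomology class. In \S\ref{s:comparison} we bound this rank on the Selmer scheme and prove Theorem~B. Theorem~C is proved in \S\ref{s:transcendence}, and Theorems A, A$'$ and~D in \S\ref{s:unlikely}. We end with examples in \S\ref{s:examples}.

\section{Poincar\'e torsors and their fundamental groups}\label{s:poincare}

Put $B=(A^\vee)^n$ and $P=P_{m,n}$. For a point $\beta=(\beta_1,\dots,\beta_n)$ of~$B$, the fibre product of the torsors $\cP|_{A\times\{\beta_j\}}$ is the semiabelian variety
\[
0\to\Gm^n\to G_\beta\to A\to0
\]
attached to~$\beta$ by the Barsotti--Weil formula. A character $\chi\in\Z^n$ of~$\Gm^n$ extends to~$G_\beta$ if and only if $\sum\chi_j\beta_j=0$. The groups~$G_\beta$ form a semiabelian scheme over~$B$, and~$P$ is its $m$-th fibre power. Let $o\in P(\Q)$ be the identity of~$G_0^m$, and put $\Pi=\pi_1^{\Q_p}(P_\Qbar;o)$.

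Over~$\mathbb C$, the map $P\to B$ is a fibre bundle with a section. Hence we have a Galois-equivariant decomposition
\begin{equation}\label{eq:semidirect}
\Pi=V^m\rtimes V_pB,\qquad V:=V_pG_0=V_pA\oplus\Q_p(1)^n.
\end{equation}
An element $v=(v_j)\in V_pB$ acts on each copy of~$V$ by $(a,w)\mapsto(a,w+(\langle a,v_j\rangle)_j)$, where $\langle\,,\rangle$ is the Weil pairing, up to sign.

\begin{lemma}\label{lem:surj}
A morphism $f\colon Y\to P$ is surjective on pro-unipotent fundamental groups if and only if the induced homomorphism $J\to A^m\times B$ is surjective.
\end{lemma}
\begin{proof}
The Weil pairing is perfect, so the commutator subgroup of~$\Pi$ is $\Q_p(1)^{mn}$ and $\Pi^{\mathrm{ab}}=V_p(A^m\times B)$. A homomorphism to a unipotent group is surjective exactly when it surjects onto the abelianisation.
\end{proof}

\subsection{The rank of a cohomology class}

Let~$K$ be~$\Q$ or~$\Q_\ell$, allowing $\ell=p$, and let $R/\Q_p$ be a finite extension. Take $\zeta\in\rH^1(K,\Pi(R))$, and let~$\eta$ be a cocycle representing its image in $\rH^1(K,V_pB\otimes R)$. The twist~$V_\eta$ of $V\otimes R$ is an extension
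\begin{equation}\label{eq:ext}
0\to R(1)^n\to V_\eta\to V_pA\otimes R\to0.
\end{equation}
Since $\rH^0(K,V_pB)=0$, the decomposition~\eqref{eq:semidirect} identifies the classes lying over~$[\eta]$ with $\rH^1(K,V_\eta)^m$.

\begin{definition}
The \emph{components} of~$\zeta$ are the resulting classes $\zeta_1,\dots,\zeta_m\in\rH^1(K,V_\eta)$. The \emph{rank} of~$\zeta$ is the dimension of their $R$-span.
\end{definition}

Write $\kappa(y)$ for the class of the torsor of paths from~$o$ to a point $y=(\beta;z_1,\dots,z_m)\in P(K)$. Such a path can be chosen to run first along the zero section and then inside the fibre~$G_\beta^m$. This shows that for $\zeta=\kappa(y)$ we have $V_\eta=V_pG_\beta$, and that the components are the usual Kummer classes of the~$z_i$.

The subgroup $\Q_p(1)^{mn}$ is central in~$\Pi$. An element $c=(c_1,\dots,c_m)$ of $(\Gm^n(\Q)\otimes\Q)^m$ therefore acts on $\rH^1(K,\Pi(R))$ through its Kummer class. We write $\zeta-c$ for the class with components $\zeta_i-c_i$.

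Now suppose that~$A$ has good reduction at~$p$. Let $\cH=\rH^1_f(\Q_p,\Pi)$ be the local Selmer scheme, the affine $\Q_p$-scheme of finite type which parametrises crystalline classes \cite[\S4.1]{Bet}.

\begin{lemma}\label{lem:closed}
There is a closed subset $\cH_{\leq r}\subseteq\cH$ whose points over finite extensions of~$\Q_p$ are the classes of rank at most~$r$.
\end{lemma}
\begin{proof}
For any $\Q_p$-algebra~$R$ and any $\alpha\in R^m$, the formula
\[
(u_1,\dots,u_m;v)\mapsto\Bigl(\sum\alpha_iu_i,0,\dots,0;v\Bigr)
\]
defines a Galois-equivariant endomorphism of~$\Pi_R$. These induce a morphism $\epsilon\colon\mathbb A^m\times\cH\to\cH$. Consider the closed subscheme on which $\epsilon(\alpha,\zeta)=\epsilon(0,\zeta)$. Its reduced fibre over a closed point~$\zeta$ is the linear space $\{\alpha:\sum\alpha_i\zeta_i=0\}$, of dimension $m-\rk\zeta$. Upper semicontinuity of fibre dimension along the section $\alpha=0$ proves the lemma.
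\end{proof}

\section{Comparison with quadratic Chabauty}\label{s:comparison}

\subsection{Selmer schemes}

We use the definitions of \cite[\S4.1]{Bet}. The global Selmer scheme $\Sel$ is of finite type over~$\Q_p$. Its $R$-points are the classes $\xi\in\rH^1(\Q,U^p(R))$ such that:
\begin{enumerate}
\item[(i)] at each $\ell\neq p$, the class~$\xi$ is the Kummer class of a point of $\cY(\Z_\ell)$;
\item[(ii)] $\xi$ is crystalline at~$p$;
\item[(iii)] the weight $-1$ part of~$\xi$ lies in the $R$-span of the image of~$J(\Q)$.
\end{enumerate}
Condition~(i) allows finitely many classes for each~$\ell$, and only the trivial class at primes of good reduction. A point of $\cY(\Z_p)$ belongs to $\cY(\Z_p)_{U^p}$ when its Kummer class lies in the Zariski closure of the image of $\Sel$ in $\rH^1_f(\Q_p,U^p)$.

Let $f$ and~$p$ be as in Theorem~B. Then $U^p$ is the fundamental group of~$P$ at a rational point~$o'$. This point is~$f(b)$, or its principal part if~$b$ is tangential \cite[\S2.2.1]{Bet}. As~$A$ is a quotient of~$J$, it has good reduction at~$p$, so~$P$ has a natural model over~$\Z_p$. Scaling~$f$ by an element of $(p^\Z)^{mn}$ changes neither the locus nor the conclusion of Theorem~B. We may thus assume that $o'\in P(\Z_p)$, so that $\kappa(o')$ is crystalline at~$p$.

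Twisting by the torsor of paths from~$o$ to~$o'$ identifies the cohomology of~$U^p$ with that of~$\Pi$. It preserves crystalline classes, and it sends the Kummer class of~$x$ to $\kappa(f(x))$. In weight~$-1$ it is translation by the class of a rational point. We make this identification from now on. Condition~(iii) then implies that the components of a Selmer class map into
\[
A(\Q)\otimes R\subseteq\rH^1(\Q,V_pA\otimes R).
\]

\subsection{The rank of a Selmer class}

For any prime~$\ell$ and any $\beta\in B(\Q_\ell)$, the subgroup
\begin{equation}\label{eq:index}
\exp(\Lie G_\beta)\times(\ell^\Z)^n\subseteq G_\beta(\Q_\ell)
\end{equation}
has finite index, because it is open and both $A(\Q_\ell)$ and $\Q_\ell^\times/\ell^\Z$ are compact.

\begin{lemma}\label{lem:away}
There is a finite set $\mathcal C\subset(\Gm^n(\Z_{(p)})\otimes\Q)^m$ with the following property. For each finite extension $R/\Q_p$ and each $\xi\in\Sel(R)$, there is $c\in\mathcal C$ such that the components of $\xi-c$ vanish at every prime $\ell\neq p$.
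\end{lemma}
\begin{proof}
Let $\ell\neq p$. The first factor in~\eqref{eq:index} is a pro-$\ell$ group, so its elements have trivial $p$-adic Kummer class. For each $y\in P(\Q_\ell)$ there is therefore a matrix $\nu\in\Q^{mn}$ such that the components of $\kappa(y)-\ell^\nu$ vanish.

Choose such a~$\nu$ for each of the finitely many classes allowed by~(i). For almost all~$\ell$, the only possible class is $\kappa(o')$, and the coordinates of~$o'$ lie in a compact subgroup of $G_\beta(\Q_\ell)$. For these~$\ell$ we choose $\nu=0$. Let $\mathcal C$ be the set of products $\prod_{\ell\neq p}\ell^{\nu_\ell}$ formed from these choices. Since $\ell$-adic units have trivial Kummer class at~$\ell$, this set has the required property.
\end{proof}

\begin{lemma}\label{lem:rank}
With $\xi$ and~$c$ as in Lemma~\ref{lem:away}, the class $\zeta=\xi-c$ has rank at most~$r$.
\end{lemma}
\begin{proof}
The group~$\Pi$ acts linearly on $V\oplus\Q_p^m$ by
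\[
(u_1,\dots,u_m;v)\cdot(u,\alpha)=\Bigl(v\cdot u+\sum\alpha_iu_i,\ \alpha\Bigr).
\]
Twisting by~$\zeta$ gives a Galois representation~$M_\zeta$ over~$R$. It is the extension of~$R^m$ by~$V_\eta$ with classes $\zeta_1,\dots,\zeta_m$. It is crystalline at~$p$, since $V$ and~$\zeta$ are.

Let $\bar\zeta_i\in A(\Q)\otimes R$ be the image of~$\zeta_i$. This space has dimension~$r$, so it suffices to show that every non-trivial relation $\sum\alpha_i\bar\zeta_i=0$ implies $\sum\alpha_i\zeta_i=0$.

By~\eqref{eq:ext}, the class $\sum\alpha_i\zeta_i$ is the image of some $\delta\in\rH^1(\Q,R(1)^n)$. The extension of~$R$ by~$R(1)^n$ defined by~$\delta$ embeds in~$M_\zeta$, so~$\delta$ is crystalline at~$p$. For $\ell\neq p$, the map
\[
\rH^1(\Q_\ell,R(1)^n)\to\rH^1(\Q_\ell,V_\eta)
\]
is injective because $\rH^0(\Q_\ell,V_pA)=0$. Hence~$\delta$ vanishes at~$\ell$. By Kummer theory, $\delta$ lies in $(\Z^\times\otimes R)^n=0$.
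\end{proof}

\subsection{Proof of Theorem B}

Each $c\in\mathcal C$ is a unit at~$p$, so it acts by an automorphism of~$\cH$. Localisation does not increase rank. By Lemmas~\ref{lem:closed} and~\ref{lem:rank}, every closed point of $\Sel$ therefore maps into the closed set
\[
\bigcup_{c\in\mathcal C}(\cH_{\leq r}+c).
\]
Closed points are dense in $\Sel$, so this set contains the closure of its image.

Now let $x\in\cY(\Z_p)_{U^p}$. For some $c\in\mathcal C$, the Kummer classes of the elements $z_i-c_i\in G_\beta(\Q_p)\otimes\Q$ span a space of dimension at most~$r$. By~\eqref{eq:index},
\[
G_\beta(\Q_p)\otimes\Q=\Lie G_\beta\oplus(p^\Q)^n.
\]
The Kummer map is injective on the $p$-adic completion of $G_\beta(\Q_p)$, so it extends to a $\Q_p$-linear injection
\[
\Lie G_\beta\oplus\Q_p^n\hookrightarrow\rH^1(\Q_p,V_pG_\beta).
\]
Thus the projections of the $z_i-c_i$ to $\Lie G_\beta$ span a subspace~$W$ of dimension at most~$r$. Absorb their projections to $(p^\Q)^n$ into the~$c_i$, and multiply by a sufficiently divisible integer~$M$. This gives the theorem. \qed

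\section{Transcendence}\label{s:transcendence}

We now prove Theorem~C. We may replace $k$ and~$E$ by finite extensions. Implied constants may depend on all the data in the theorem.

\subsection{Heights}

For non-zero $Q\in\Z[T]$, put
\[
s(Q)=\deg Q+\int_0^1\log|Q(e^{2\pi i\theta})|\,d\theta.
\]
This is non-negative and additive in products.

If $t=0$, let~$h$ be the logarithmic Weil height, put $\tau=0$, and take all polynomials in~$\tau$ below to be constant. If $t=1$, choose a transcendental $\tau\in k$ with $|\tau|_p\leq1$. Additivity of~$s$ gives a product formula on $\Q(\tau)$. Its non-archimedean places are the irreducible elements $q\in\Z[T]$, with weight~$s(q)$, and the degree, with weight~$1$. Its archimedean places are the transcendental points of the unit circle, with Haar measure. Let~$h$ be the associated height on projective spaces over~$k$ (cf.~\cite{Mor}). For coprime $Q_0,\dots,Q_l\in\Z[T]$ we have
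\[
h(Q_0(\tau):\dots:Q_l(\tau))=\max_i\deg Q_i+\int_0^1\log\max_i|Q_i(e^{2\pi i\theta})|\,d\theta.
\]
In both cases, the triangle inequality at each place gives the following properties.
\begin{enumerate}
\item[(H1)] Let $F_0,\dots,F_l$ be forms of degree~$D$ with at most~$L$ terms each, and let $\mathbf c$ be the vector of all their coefficients. If they do not all vanish at~$x$, then
\[
h(F_0(x):\dots:F_l(x))\leq Dh(x)+h(\mathbf c)+\log L.
\]
\item[(H2)] Every $\alpha\in k^\times$ satisfies an equation $\sum_iQ_i(\tau)\alpha^i=0$ with $Q_i\in\Z[T]$, $Q_0\neq0$ and $s(Q_0)\ll1+h(1:\alpha)$.
\end{enumerate}
For (H2), take the minimal polynomial of~$\alpha$ over~$\Q(\tau)$, scaled to have coprime coefficients. Its coefficient vector has height at most $[k:\Q(\tau)](h(1:\alpha)+\log2)$.

By Serre's construction \cite{Ser}, there is an embedding $G\subset\mathbb P^\nu$ for which multiplication by~$2$ is given, locally on~$G$, by forms of degree~$4$. Fix one, with the identity at $(1:0:\dots:0)$.

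\begin{lemma}\label{lem:growth}
Fix $\gamma_1,\dots,\gamma_l\in G(k)$ and $\varepsilon>0$. For integers $0\leq n_i\leq S$ with $S\geq2$, we have $h(\sum n_i\gamma_i)\ll S^{2+\varepsilon}$.
\end{lemma}
\begin{proof}
By (H1), $h(2x)\leq4h(x)+O(1)$, so $h(2^j\gamma_i)\ll4^j$. Applying (H1) to finitely many charts for the addition law gives $h(x+y)\ll h(x)+h(y)+1$. Binary expansion writes $\sum n_i\gamma_i$ as a sum of $O(\log S)$ points $2^j\gamma_i$ with $2^j\leq S$. Adding these in pairs takes $O(\log\log S)$ rounds for large~$S$. The result has height $\ll S^2(\log S)^{O(1)}$.
\end{proof}

\subsection{A zero estimate and Gelfond's criterion}

We use the following case of Philippon's zero estimate.

\begin{theorem}[{\cite[Th\'eor\`eme~2.1]{Phi}}]\label{thm:zero}
There is a constant~$C$, depending only on $G\subset\mathbb P^\nu$, with the following property. Let $\Sigma\subset G(k)$ be a finite set containing~$0$. Suppose that a form of degree $D\geq1$ vanishes on the $d$-fold sum $\Sigma+\dots+\Sigma$, but not on all of~$G$. Then some connected algebraic subgroup $G'\subsetneq G_{\bar k}$ satisfies
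\[
\#\bigl((\Sigma+G')/G'\bigr)\leq CD^{\dim(G/G')}.
\]
\end{theorem}

We also need the $p$-adic form of Gelfond's criterion (cf.~\cite{Ada}).

\begin{lemma}\label{lem:gelfond}
Suppose $t=1$. Let $H_S\to\infty$ be a sequence with $H_S\leq H_{S+1}\ll H_S$. Let $Q_S\in\Z[T]$ be non-zero with $s(Q_S)\ll H_S$. Then $-\log|Q_S(\tau)|_p/H_S^2$ does not tend to infinity.
\end{lemma}
\begin{proof}
Suppose that it does. Both $s(Q)$ and $-\log|Q(\tau)|_p$ are additive, so $Q_S$ has an irreducible factor~$q_S$ with
\[
-\log|q_S(\tau)|_p\geq\omega_SH_S\,s(q_S),\qquad\omega_S\to\infty.
\]
For large~$S$ this factor is non-constant. Put $\sigma=\min(s(q_S),s(q_{S+1}))$.

If $q_S\neq\pm q_{S+1}$, then their resultant~$\rho$ is a non-zero integer with
\[
\log|\rho|\leq s(q_S)s(q_{S+1})\ll H_S\sigma.
\]
But $\rho$ lies in the ideal $(q_S,q_{S+1})$ of~$\Z[T]$, so
\[
\log|\rho|\geq-\log|\rho|_p\geq\min(\omega_S,\omega_{S+1})H_S\sigma.
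\]
This is impossible for large~$S$. Hence $q_S$ is eventually a fixed polynomial, up to sign. It must then vanish at~$\tau$, a contradiction.
\end{proof}

\subsection{Proof of Theorem C}

We may assume $w\geq1$, since otherwise $\Gamma=0$. Let
\[
\mu=\min_{G'\subsetneq G_{\bar k}}\frac{\rk(\Gamma/\Gamma\cap G')}{\dim(G/G')},
\]
the minimum being over connected algebraic subgroups. If the theorem fails, then $\mu>0$ and there is $\varepsilon>0$ with
\begin{equation}\label{eq:mu}
\mu d>(t+1)w(\mu+2+\varepsilon).
\end{equation}

Choose a basis $e_1,\dots,e_w$ of~$W$ so small that the power series
\[
\phi_i(z)=\frac{X_i}{X_0}\Bigl(\exp\sum_jz_je_j\Bigr)\qquad(1\leq i\leq\nu)
\]
belong to $\mathcal O_E[\![pz_1,\dots,pz_w]\!]$. Passing to a subgroup of finite index does not change~$\mu$. We may therefore assume that every point of~$\Gamma$ has the form $(1:\phi(z))$ with $z\in\mathcal O_E^w$.

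Fix generators $\gamma_1,\dots,\gamma_l$ of~$\Gamma$ and a small constant $\delta>0$. For a large integer~$S$, put
\[
D=\lfloor\delta S^\mu\rfloor,\qquad H=\lceil DS^{2+\varepsilon}\rceil,\qquad I=\bigl\lfloor\delta(D^dH^{t+1})^{1/(w+1)}\bigr\rfloor.
\]
By~\eqref{eq:mu},
\begin{equation}\label{eq:gain}
\frac I{H^{t+1}}\gg\Bigl(\frac{D^d}{H^{(t+1)w}}\Bigr)^{1/(w+1)}\longrightarrow\infty\qquad(S\to\infty).
\end{equation}

\emph{The auxiliary form.} Choose $L\asymp D^d$ monomials of degree~$D$ which are linearly independent on~$G_{\bar k}$. Consider their combinations whose coefficients are polynomials in~$\tau$ of degree at most~$tH$, with integer coefficients in $[0,e^H]$. There are at least $\exp(LH^{t+1})$ such forms~$F$.

In each series $F(1,\phi(z))$, the terms of degree at least~$I$ are divisible by~$p^I$. These series therefore take at most $p^{[E:\Q_p]I^{w+1}}$ values modulo~$p^I$. If~$\delta$ is small enough, two of them agree. The difference of the corresponding forms is a form~$F$, not identically zero on~$G$, such that
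\begin{equation}\label{eq:small}
|(F/X_0^D)(\gamma)|_p\leq p^{-I}\qquad\text{for all }\gamma\in\Gamma.
\end{equation}

\emph{A non-zero value.} Let $\Sigma=\{\sum n_i\gamma_i:0\leq n_i\leq S\}$. Its image in any non-zero quotient $G/G'$ has at least $S^{\mu\dim(G/G')}$ elements. For small~$\delta$, Theorem~\ref{thm:zero} thus gives a point $\gamma=\sum n_i\gamma_i$ with $0\leq n_i\leq dS$ at which
\[
\alpha:=(F/X_0^D)(\gamma)\neq0.
\]
Lemma~\ref{lem:growth} and (H1) show that $h(1:\alpha)\ll H$.

\emph{The contradiction.} Take the equation for~$\alpha$ given by (H2). Then $Q_0\neq0$ and $s(Q_0)\ll H$. Since $|\tau|_p\leq1$, the equation and~\eqref{eq:small} give
\[
|Q_0(\tau)|_p\leq|\alpha|_p\leq p^{-I}.
\]
If $t=0$, then $Q_0$ is a non-zero integer divisible by~$p^I$. Hence $I\ll H$, contrary to~\eqref{eq:gain}. If $t=1$, we have such a polynomial for every large~$S$, and~\eqref{eq:gain} contradicts Lemma~\ref{lem:gelfond}. \qed

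\section{Unlikely intersections}\label{s:unlikely}

\subsection{Description of $Z$}

We use the Zilber--Pink Conjecture for curves in abelian varieties.

\begin{theorem}[Habegger--Pila {\cite[Theorem~1.1]{HP}}]\label{thm:HP}
Let~$C$ be an irreducible curve in an abelian variety, both defined over~$\Qbar$, and suppose that~$C$ lies in no proper algebraic subgroup. Then only finitely many points of~$C$ lie in algebraic subgroups of codimension at least~$2$.
\end{theorem}

Let~$f$ be as in Theorem~A$'$, and let $\bar f\colon Y\to A^m\times B$ be the induced map. By Lemma~\ref{lem:surj}, its image is a curve lying in no proper algebraic subgroup. So the set of $x\in Y(\Qbar)$ for which $\bar f(x)$ lies in a subgroup of codimension at least~$2$ is finite. It is Galois-stable, and we define~$Z$ to be the corresponding reduced subscheme of~$Y$. It does not depend on~$p$.

\subsection{Proof of Theorems A and A$'$}

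\begin{proof}[Proof of Theorem~A$'$]
Let $x\in\cY(\Z_p)_{U^p}$. Write $f(x)=(\beta;z_1,\dots,z_m)$, and let $a_i\in A(\Q_p)$ be the image of~$z_i$. The residue field $k=\Q(x)\subset\Q_p$ has transcendence degree at most~$1$. We claim that $\bar f(x)$ lies in an algebraic subgroup of codimension at least~$2$.

If $\beta_1,\dots,\beta_n$ satisfy two independent linear relations over~$\Z$, the claim is clear. Otherwise we can choose $n'=\max(n-1,0)$ of them which are linearly independent. Let~$G$ be the corresponding quotient of~$G_\beta$. It is an extension of~$A$ by~$\Gm^{n'}$, defined over~$k$, of dimension $d\geq4r$.

Let $\Gamma\subset G(k)$ be generated by the images of the points $Mz_i-c_i$ of Theorem~B. Their logarithms span a space of dimension at most~$r$. Theorem~C gives a connected subgroup $G'\subsetneq G_{\bar k}$ with
\[
\rk(\Gamma/\Gamma\cap G')\leq\frac{4rd}{d-2r}\leq8r.
\]

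Let~$A'$ be the image of~$G'$ in~$A_{\bar k}$. If $A'$ were all of~$A_{\bar k}$, then $G/G'$ would be a non-trivial quotient of~$\Gm^{n'}$. A non-trivial character of~$\Gm^{n'}$ would then extend to~$G$, contradicting the independence of the chosen~$\beta_j$. So $A/A'\neq0$, and the images of $a_1,\dots,a_m$ in $A/A'$ generate a group of rank at most $8r\leq m-2$. Two independent relations among these images define a subgroup of codimension at least~$2$. This proves the claim.

Every algebraic subgroup of $(A^m\times B)_{\bar k}$ is defined over~$\Qbar$. The inverse image in~$Y$ of a proper subgroup is finite, so~$x$ is algebraic, and $x\in Z(\Q_p)$.

It remains to bound $c(U^p)$. Put $a=\dim A$. The local Selmer scheme has dimension $(m+n)a+mn$. The global one has dimension at most $(m+n)r$, because $\rH^1_f(\Q,\Q_p(1))=0$; see \cite[\S4.2]{Bet} for both facts. Since $a+n\geq4r$,
\[
c(U^p)\geq m(a+n-r)+n(a-r)\geq\tfrac34m(a+n)-nr\geq\tfrac34m>1.\qedhere
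\]
\end{proof}

\begin{proof}[Proof of Theorem~A]
Put $n=4r$, $m=8r+2$, and $\beta_j=\lambda\pi_j$ for $1\leq j\leq n$. Let~$\Lambda$ be the free abelian group generated by $\pi_{n+1},\dots,\pi_N$. As~$\cP$ is a biextension,
\[
\Lambda\to\Pic(Y)^n,\qquad a\mapsto\bigl((a,\beta_j)^*\cP\bigr)_j
\]
is a homomorphism. Its kernel has rank at least $N-n-ne\geq m$. Choose independent elements $a_1,\dots,a_m$ of the kernel, and trivialise each $(a_i,\beta_j)^*\cP$. This defines a morphism $f\colon Y\to P_{m,n}$.

The induced map $J\to A^m\times B$ is surjective, so~$f$ realises a quotient~$U^p$ by Lemma~\ref{lem:surj}. By the universal property in \cite[Theorem~B$'$]{Bet}, $U^p$ is a quotient of~$U^p_{\mathrm T}$. Hence $\cY(\Z_p)_{U^p_{\mathrm T}}\subseteq\cY(\Z_p)_{U^p}$, and Theorem~A$'$ applies.
\end{proof}

\subsection{Algebraic points in Chabauty--Coleman loci}

For Theorem~D we need the Zilber--Pink Conjecture in higher dimension. The main theorem of \cite{OAI} says that a subvariety of an abelian variety over~$\Qbar$ has finitely many maximal atypical subvarieties. We use this consequence.

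\begin{theorem}[\cite{OAI}]\label{thm:ZP}
Let~$T$ be an irreducible subvariety of an abelian variety over~$\Qbar$, lying in no proper algebraic subgroup. The points of~$T$ which lie in subgroups of codimension greater than $\dim T$ are contained in finitely many proper algebraic subgroups.
\end{theorem}

For each~$p$, fix an embedding $\Qbar\subset\Qbar_p$.

\begin{lemma}\label{lem:algrank}
Let $G/\Qbar$ be an abelian variety. Let $W\subseteq\Lie G_{\Qbar_p}$ be a subspace which contains the Lie algebra of no non-zero abelian subvariety. Then the group $\{x\in G(\Qbar):\log x\in W\}$ has rank at most $2\dim W\cdot\dim G$.
\end{lemma}
\begin{proof}
We induct on $\dim G$, the case $G=0$ being trivial. Let~$\Gamma$ be a finitely generated subgroup. Theorem~C with $t=0$, applied to a subgroup of finite index, gives $G'\subsetneq G$ with
\[
\rk(\Gamma/\Gamma\cap G')\leq2\dim W\cdot\dim(G/G').
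\]
Now apply the inductive hypothesis to~$G'$ and $W\cap\Lie G'$.
\end{proof}

\begin{proof}[Proof of Theorem~D]
Embed~$X$ in~$J$ using~$b$. The locus $X(\Q_p)_{U_1^p}$ consists of the points whose logarithm lies in the span~$W_p$ of $\log J(\Q)$. Let~$\Sigma_p$ be its set of algebraic points.

(1) Let~$B_p$ be the largest abelian subvariety of~$J_\Qbar$ with $\Lie B_p\subseteq W_p\otimes\Qbar_p$. Then $\dim(J/B_p)\geq2$. By Lemma~\ref{lem:algrank}, the image of~$\Sigma_p$ in $J/B_p$ generates a group of rank at most $\rho=2rg$.

Put $l=2\rho+1$. Each point of $\Sigma_p^l$ satisfies $l-\rho$ independent relations modulo~$B_p$. It therefore lies in a subgroup of~$J^l$ of codimension at least $2(l-\rho)>l$. By Theorem~\ref{thm:ZP} for $T=X^l$, all the sets $\Sigma_p^l$ lie in a single proper closed subset of~$X^l$.

Choose a finite map $u\colon X\to\mathbb P^1$. The grids $u(\Sigma_p)^l$ then lie in the zero locus of one non-zero multihomogeneous polynomial. The size of $u(\Sigma_p)$ is at most the largest of its partial degrees, which proves~(1).

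(2) Let $P_1,\dots,P_r\in J(\Q)$ be independent. As~$J$ is geometrically simple, Theorem~C shows that these points and~$\Sigma_p$ generate a group of rank at most $2rg/(g-r)<2r+1$. So for any distinct $x_0,\dots,x_r\in\Sigma_p$, the tuple $(x_0,\dots,x_r,P_1,\dots,P_r)$ lies in a subgroup of $J^{2r+1}$ of codimension $g>r+1$.

Apply Theorem~\ref{thm:ZP} to $T=X^{r+1}\times\{(P_1,\dots,P_r)\}$. Since $\mathrm{End}(J_\Qbar)=\Z$, our tuple satisfies one of finitely many non-trivial integral relations
\[
\sum_in_ix_i+\sum_jn'_jP_j=0,
\]
drawn from a list independent of~$p$. In each relation the set $\mathcal I=\{i:n_i\neq0\}$ is non-empty.

By the gonality hypothesis and Riemann--Roch, any $\#\mathcal I$ distinct points impose independent conditions on $\rH^0(X,\Omega^1)$. Hence the map $(x_i)_{i\in\mathcal I}\mapsto\sum n_ix_i$ is unramified away from the diagonals. Each relation thus has only finitely many solutions $(x_i)_{i\in\mathcal I}$ with distinct entries. Let~$Z$ consist of all these entries and their Galois conjugates. Then any $r+1$ distinct points of~$\Sigma_p$ include a point of~$Z$.
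\end{proof}

\section{Progressions on elliptic curves}\label{s:examples}

Let~$A$ be an elliptic curve $y^2=F(x)$ of rank~$r$, with~$F$ a monic cubic. Choose $s_1,\dots,s_N\in\Q$ such that the polynomials $F(t+s_i)$ are pairwise coprime. The equations
\[
y_i^2=F(t+s_i)\qquad(1\leq i\leq N)
\]
define a smooth, geometrically connected, hyperbolic curve $Y\subset\mathbb A^{N+1}$. Putting $t=u^{-2}$ and extracting square roots in $\Q(\!(u)\!)$ gives a rational tangential base point. Let $\pi_i=(t+s_i,y_i)\colon Y\to A$.

\begin{corollary}
Suppose $N\geq12r+2$, and let~$\cY$ be any regular model of~$Y$. For every good prime~$p$ and every $x\in\cY(\Z_p)_{U^p_{\mathrm T}}$, the points $\pi_1(x),\dots,\pi_N(x)$ are algebraic and generate a group of rank at most~$12r$. All these points~$x$ lie in one finite subscheme of~$Y$.
\end{corollary}
\begin{proof}
The differentials $dt/y_i$ transform by distinct characters of $\{\pm1\}^N$. They are therefore linearly independent, and $J\to A^N$ is surjective.

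Identify $A^\vee$ with~$A$. The Poincar\'e bundle is represented by a divisor supported on the diagonal and the two axes of $A\times A$. For $i\neq j$, the map $(\pi_i,\pi_j)$ avoids this divisor, because $s_i\neq s_j$. The restriction of the bundle to the diagonal is represented by a multiple of the origin, which~$\pi_i$ avoids. Thus $e=0$, and Theorem~A gives algebraicity and the finite subscheme.

Any $12r+2$ of the maps~$\pi_i$ lift to a morphism $Y\to P_{8r+2,4r}$. In the proof of Theorem~A$'$ we must have $A'=0$, so their values at~$x$ satisfy two independent relations over~$\Z$. Hence no $12r+1$ of the points $\pi_i(x)$ are independent.
\end{proof}

For instance, $y^2=x^3-2$ has rank~$1$, so the corollary applies to the curve $y_i^2=(t+i)^3-2$ with $1\leq i\leq14$. Whenever $r\geq1$, the logarithms of $A(\Q)$ span $\Lie A_{\Q_p}$, and the abelianisation of the quotient used in the proof imposes no condition at~$p$. In these examples, the algebraicity we prove comes from the non-abelian part of that quotient.

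\end{document}
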